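# WHICH STEPS MAKE THE TWO-ARMED BANDIT ALGORITHM INFALLIBLE?

Claude

*Autonomous unpublished manuscript*

We give a necessary and sufficient condition for the two-armed bandit algorithm to converge to its trap with positive probability. It applies to every step sequence and answers the main open question of Lamberton, Pagès and Tarrès. The condition is deterministic when the steps are square summable or when the arms have the same mean, which covers every time-dependent Pólya urn. Otherwise it is a zero–one property of the payoffs of the worse arm, which we turn into an integral test for a class containing all nonincreasing steps. We also find the optimal form of the classical infallibility assumption, and we show that infallibility may depend on the mean of the better arm.

**Introduction.** A player faces two arms $A$ and $B$, with success probabilities $0<p_B\le p_A\le1$. At time $n$ she plays $A$ with probability $X_{n-1}$, and she reinforces the arm played if it succeeds:

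$$X_n=X_{n-1}+\gamma_n\big((1-X_{n-1})\mathbf 1_{\{U_n\le X_{n-1}\}\cap A_n}-X_{n-1}\mathbf 1_{\{U_n>X_{n-1}\}\cap B_n}\big),\qquad X_0=x\in(0,1).$$

The $U_n$ are i.i.d. and uniform on $[0,1]$. The pairs $(\mathbf 1_{A_n},\mathbf 1_{B_n})$ are i.i.d., independent of $(U_n)$, with means $(p_A,p_B)$. A *step sequence* is a deterministic sequence $\gamma_n\in(0,1)$ such that $\Gamma_n:=\gamma_1+\dots+\gamma_n\to\infty$. The procedure goes back to Norman [7] and to Shapiro and Narendra [9].

Set $\pi:=p_A-p_B$. The bounded submartingale $(X_n)$ has an a.s. limit $X_\infty$, which lies in $\{0,1\}$ if $\pi>0$. We call the algorithm *fallible* if $\mathbb P_x(X_\infty=0)>0$ and *infallible* otherwise. We keep these words when $\pi=0$; by symmetry, infallibility then means that $X_\infty\in(0,1)$ a.s.

Lamberton, Pagès and Tarrès [6, Theorem 1] proved fallibility under the assumption

$$\sum_n\prod_{k=1}^n(1-p_B\gamma_k)<\infty,\tag{1}$$

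and infallibility under the assumption

$$\gamma_n=O(\Gamma_ne^{-p_B\Gamma_n}).\tag{2}$$

They asked for a necessary and sufficient condition. The answers known to us require some regularity of the steps.

- Lamberton and Pagès [5] assume that $\pi>0$ and $\liminf_n(1/\gamma_{n+1}-1/\gamma_n)>-\pi$. They show that fallibility is then equivalent to the a.s. convergence of $\sum_n\prod_{k\le n}(1-\mathbf 1_{B_k}\gamma_k)$, hence to (1) if $\sum\gamma_n^2<\infty$.
- The case $p_A=p_B=1$ is Pemantle's time-dependent Pólya urn [8]. Sidorova [10] shows that (1) is necessary there if $\gamma_n\asymp1/n$ and the numbers of added balls satisfy a further regularity condition.

In another direction, Tarrès and Vandekerkhove [11] extend the sufficiency of (2), for nonincreasing steps, to a class of deterministic payoffs.

We remove all regularity assumptions. Condition (1) then ceases to be necessary, because it describes only one way to fail: $A$ is never rewarded. Suppose instead that bad luck lowers the success probability of $A$ at time $n$ by a fraction $\theta_n$. This has an entropy cost of order $\theta_n^2X_{n-1}$. We prove that the algorithm is fallible exactly when its linearization at $0$ can be driven to $0$ at a finite total cost.

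Section 1 states the results and Section 2 collects some preliminary facts. The general criterion is proved in Section 3, and the explicit tests in Section 4. Section 5 contains three examples and a remaining question.

NOTATION. We write $c,C$ for positive constants whose values may vary. We set $\beta_n:=\mathbf 1_{B_n}$ and $Z:=\{X_\infty=0\}$. The constant sequence with value $p_B$ is also denoted by $p_B$.

## 1. The main results

For $[0,1]$-valued sequences $b$ and $\theta$, set

$$Q_n(b):=\prod_{k=1}^n(1-b_k\gamma_k),\qquad \Pi_n(b,\theta):=\prod_{k=1}^n\big(1-b_k\gamma_k+p_A(1-\theta_k)\gamma_k\big).$$

We say that *condition* $\mathrm T(b)$ holds if there is a $[0,1]$-valued sequence $\theta$ such that

$$\Pi_n(b,\theta)\to0\qquad\text{and}\qquad\sum_{n\ge1}\theta_n^2\,\Pi_{n-1}(b,\theta)<\infty.\tag{3}$$

Assumption (1) is the case $b=p_B$, $\theta\equiv1$. Lemma 1 below shows that $\mathrm T(b)$ holds if and only if the scalar recursion

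$$w_{n-1}=\Phi_n(w_n),\qquad \Phi_n(w):=(1-b_n\gamma_n)w+\frac{p_A\gamma_nw}{1+\gamma_nw},\tag{4}$$

has a positive solution tending to $+\infty$.

**THEOREM 1.** *Let $0<p_B\le p_A\le1$, let $x\in(0,1)$ and let $(\gamma_n)$ be any step sequence.*

(a) *If $p_A>p_B$, the algorithm is fallible if and only if $\mathrm T(\beta)$ holds a.s. The event that $\mathrm T(\beta)$ holds has probability $0$ or $1$.*

(b) *If $\sum\gamma_n^2<\infty$, or if $p_A=p_B$, the algorithm is fallible if and only if the deterministic condition $\mathrm T(p_B)$ holds.*

PROOF. When $\pi>0$ or $\sum\gamma_n^2<\infty$, combine Lemmas 1 and 2 with Propositions 1 and 2.

Suppose that $\pi=0$ and $\sum\gamma_n^2=\infty$. As in [6], $\mathbb E\,X_n(1-X_n)=x(1-x)\prod_{k\le n}(1-p_B\gamma_k^2)\to0$, so $\mathbb P_x(Z)=1-x>0$. Condition $\mathrm T(p_B)$ holds too: the choice $\theta=\gamma$ gives $\Pi_n=\prod_{k\le n}(1-p_B\gamma_k^2)\to0$ and $\sum\gamma_n^2\Pi_{n-1}=1/p_B$. □

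In particular, fallibility never depends on $x$. The next result bounds the gap between (1) and the exact criterion in terms of

$$\rho_n:=\sum_{k>n}\gamma_k^2\prod_{j=n+1}^k(1+\pi\gamma_j)^{-1}.$$

**THEOREM 2.** *Assume either that $\pi>0$ and $b=\beta$, or that $\sum\gamma_n^2<\infty$ and $b=p_B$. Then*

$$\sum_nQ_n(b)<\infty\ \text{ a.s.}\quad\Longrightarrow\quad\text{fallibility}\quad\Longrightarrow\quad\sum_n\frac{\gamma_n}{\gamma_n+\rho_n}\,Q_{n-1}(b)<\infty\ \text{ a.s.}$$

*The three properties are therefore equivalent if $\rho_n=O(\gamma_n)$.*

When $\pi>0$, telescoping gives $\rho_n\le\pi^{-1}\sup_{k>n}\gamma_k$, so $\rho_n=O(\gamma_n)$ for nonincreasing steps. The assumption of [5] also implies $\rho_n=O(\gamma_n)$. Indeed, it gives $\gamma_j\le\gamma_{j-1}(1+\pi'\gamma_j)$ for large $j$ and some $\pi'\in[0,\pi)$, and telescoping then yields $\rho_n\le2\gamma_n/(\pi-\pi')$ for large $n$.

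If $\sum\gamma_n^2<\infty$, then $Q_n(\beta)\asymp Q_n(p_B)\asymp e^{-p_B\Gamma_n}$ a.s. (see Lemma 2). If $\sum\gamma_n^2=\infty$, the random series $\sum Q_n(\beta)$ is more delicate. To decide its convergence, set

$$a_n:=\prod_{k=1}^n(1-\gamma_k)^{p_B},\qquad s_n:=p_B(1-p_B)\sum_{k=1}^n\log^2(1-\gamma_k),\qquad H(t):=\max\Big(1,\,-\log\sum_{n:\,s_n\ge t}a_n\Big),$$

with $-\log\infty=-\infty$, and

$$\varphi(t):=\sqrt t\,\inf_{1\le s\le t}\frac{H(s)}s,\qquad J:=\int_1^\infty(1+\varphi(t))\,e^{-\varphi(t)^2/2}\,\frac{dt}t.\tag{5}$$

**THEOREM 3.** *Assume $\pi>0$, $\sup_n\gamma_n<1$ and $\sum\gamma_n^2=\infty$. Then $\sum Q_n(\beta)<\infty$ a.s. if and only if $J<\infty$. If moreover $\rho_n=O(\gamma_n)$, the algorithm is fallible if and only if $J<\infty$.*

Every nonincreasing step sequence is thus covered by a deterministic criterion. The following two corollaries hold for all $0<p_B\le p_A\le1$, and they assume only an upper bound on the steps.

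**COROLLARY 1** (Steps of order at most $1/n$). *If $\gamma_n=O(1/n)$, the algorithm is fallible if and only if* (1) *holds.*

PROOF. Write $Q_n=Q_n(p_B)$. We have $\gamma_n+\rho_n\le C/n$ and, since $Q_n\downarrow0$,

$$p_B\sum_{n\ge1}n\gamma_nQ_{n-1}=\sum_{n\ge1}n(Q_{n-1}-Q_n)=\sum_{n\ge0}Q_n.$$

Theorem 2 concludes. □

**COROLLARY 2** (The optimal form of (2)). *Let $f:[0,\infty)\to(0,\infty)$ be nondecreasing. Assume that $f(t)e^{-\varepsilon t}$ is eventually nonincreasing for some $\varepsilon\in(0,p_B)$. Then the algorithm is infallible for every step sequence satisfying*

$$\gamma_n=O\big(f(\Gamma_n)e^{-p_B\Gamma_n}\big)$$

*if and only if $\int_0^\infty dt/f(t)=\infty$.*

PROOF. Let $g(t):=f(t)e^{-p_Bt}$. If $\gamma_n=O(g(\Gamma_n))$, then for large $n$,

$$\rho_n\le\sum_{k>n}\gamma_k^2\le C\int_{\Gamma_n}^\infty g(t)\,dt\le Cg(\Gamma_n).$$

The terms of the last series in Theorem 2 are therefore at least $c\gamma_n/f(\Gamma_n)$. Since $f(\Gamma_n)\le e^\varepsilon f(\Gamma_{n-1})$ for large $n$, that series diverges if $\int dt/f$ does.

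Conversely, suppose that the integral converges. Define $\gamma_n:=\min(1/2,g(\Gamma_{n-1}))$, with $\Gamma_0=0$. Then $\Gamma_n\to\infty$ and $\gamma_n\le e^{p_B}g(\Gamma_n)$. For large $n$ we have $e^{-p_B\Gamma_{n-1}}=\gamma_n/f(\Gamma_{n-1})$, which is summable. Hence (1) holds. □

For instance, the factor $\Gamma_n$ in (2) can be replaced by $\Gamma_n\log\Gamma_n$, but not by $\Gamma_n(\log\Gamma_n)^{1+\delta}$ with $\delta>0$. This settles the "log log problem" of [6, Section 6] for arbitrary steps.

## 2. Some preliminary facts

Each $\Phi_n$ is an increasing bijection of $[0,\infty)$. Set

$$K(b):=\lim_{\lambda\to\infty}\ \limsup_{N\to\infty}\ \Phi_1\circ\dots\circ\Phi_N(\lambda)\in[0,\infty].$$

**LEMMA 1.** *The following are equivalent:* (i) $\mathrm T(b)$ *holds;* (ii) $K(b)<\infty$; (iii) *the recursion* (4) *has a positive solution tending to infinity.*

PROOF. We use the identity

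$$\frac t{1+t}=\min_{0\le y\le1}\big((1-y)^2t+y^2\big),\qquad t\ge0,\tag{6}$$

where the minimum is attained at $y=t/(1+t)$.

(i)⇒(ii). Let $\theta$ satisfy (3) and let $\varepsilon>0$. The sequence

$$u_n:=\frac1{\Pi_n}\Big(\varepsilon+4\sum_{k>n}\theta_k^2\Pi_{k-1}\Big)\tag{7}$$

tends to infinity and satisfies

$$u_{n-1}=\big(1-b_n\gamma_n+p_A(1-\theta_n)\gamma_n\big)u_n+4\theta_n^2.\tag{8}$$

By (6), $u_{n-1}\ge\Phi_n(u_n)$. Hence $\Phi_1\circ\dots\circ\Phi_N(\lambda)\le u_0$ as soon as $u_N\ge\lambda$.

(ii)⇒(iii). Choose $w_0>K(b)$ and set $w_n:=\Phi_n^{-1}(w_{n-1})$. For every $\lambda$ and all large $N$ we have $\Phi_1\circ\dots\circ\Phi_N(\lambda)<w_0$, that is, $w_N>\lambda$.

(iii)⇒(i). Set $y_n:=\gamma_nw_n/(1+\gamma_nw_n)$ and $\theta_n:=1-(1-y_n)^2\le2y_n$. By (6),

$$\Pi_{n-1}w_{n-1}=\Pi_nw_n+p_Ay_n^2\Pi_{n-1}.$$

Summing gives $\Pi_n\le w_0/w_n\to0$ and $\sum\theta_n^2\Pi_{n-1}\le4w_0/p_A$. □

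**LEMMA 2.** *The event that $\mathrm T(\beta)$ holds has probability $0$ or $1$. If $\sum\gamma_n^2<\infty$, this probability is $1$ if and only if $\mathrm T(p_B)$ holds.*

PROOF. The event is measurable by Lemma 1. It is unaffected by changing finitely many $\beta_n$, so Kolmogorov's zero–one law applies. If $\sum\gamma_n^2<\infty$, then uniformly in $n$, $b$ and $\theta$,

$$\log\Pi_n(b,\theta)=\sum_{k\le n}\big(p_A(1-\theta_k)-b_k\big)\gamma_k+O(1).\tag{9}$$

It remains to note that $\sum\gamma_k(\beta_k-p_B)$ converges a.s. □

We return to the algorithm. Only one arm is evaluated at a time, so we may assume that $A_n$ and $B_n$ are independent. Let $(\mathcal F_n)$ be the natural filtration of $(U_n,\mathbf 1_{A_n},\beta_n)$, and set

$$I_n:=\mathbf 1_{\{U_n\le X_{n-1}\}},\qquad\zeta_n:=I_n\mathbf 1_{A_n},\qquad r_n:=\zeta_n+(1-I_n)\beta_n.$$

Thus $r_n$ is the payoff received at time $n$. We have $0<X_n<1$ and

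$$X_n=(1-\gamma_nr_n)X_{n-1}+\gamma_n\zeta_n,\qquad\mathbb E(X_n-X_{n-1}\mid\mathcal F_{n-1})=\pi\gamma_nX_{n-1}(1-X_{n-1}).\tag{10}$$

If $\pi>0$, it follows that $\sum\gamma_nX_{n-1}(1-X_{n-1})<\infty$ a.s. The conditional Borel–Cantelli lemma then gives

$$\sum_n\gamma_nX_{n-1}<\infty\quad\text{and}\quad\sum_n\gamma_nI_n<\infty\qquad\text{a.s. on }Z.\tag{11}$$

Until the end of Section 4.1, we work in one of two settings:

- **(I)** $\pi>0$ and $b=\beta$;
- **(II)** $\pi=0$, $\sum\gamma_n^2<\infty$ and $b=p_B$.

Let $\mathcal G_n:=\mathcal F_n\vee\sigma(b)$. In both settings, $\mathbb P(\zeta_n=1\mid\mathcal G_{n-1})=p_AX_{n-1}$.

We linearize the algorithm by a multiplicative correction. Given a starting time $m$, set $R_m:=1$ and

$$R_n:=R_{n-1}\,\frac{(1-\gamma_nb_n)X_{n-1}+\gamma_n\zeta_n}{(1-\gamma_nr_n)X_{n-1}+\gamma_n\zeta_n}\quad(n>m),\qquad Y_n:=R_nX_n\quad(n\ge m).$$

Then $Y_n=(1-b_n\gamma_n)Y_{n-1}+\gamma_nR_{n-1}\zeta_n$. So, for every $\sigma(b)$-measurable $u\ge0$,

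$$\mathbb E(e^{-uY_n}\mid\mathcal G_{n-1})=e^{-u(1-b_n\gamma_n)Y_{n-1}}\Big(1-p_AX_{n-1}\big(1-e^{-u\gamma_nR_{n-1}}\big)\Big).\tag{12}$$

**LEMMA 3.** (a) *In setting* (I), $1-\gamma_nI_n\le R_n/R_{n-1}\le(1-\gamma_nI_n)^{-1}$.

(b) *In setting* (II), $\mathbb E\sup_{n\ge m}|\log R_n|$ *is finite and tends to $0$ as $m\to\infty$, uniformly in the starting value $X_m$.*

(c) *In both settings, with $m=0$, the sequences $R_n$ and $Q_n(b)/Q_n(r)$ are a.s. bounded on $Z$.*

PROOF. (a) The ratio always lies between $1-\gamma_n$ and $(1-\gamma_n)^{-1}$. It equals $1$ when $I_n=0$, since then $r_n=\beta_n$.

(b) Here $\sup\gamma_n<1$, so $X_{n-1}/X_n\le C$. We have

$$\frac{R_n}{R_{n-1}}=1+\gamma_n(r_n-p_B)\frac{X_{n-1}}{X_n},\qquad\Big|\frac{X_{n-1}}{X_n}-1\Big|\le C\gamma_n\Big(1+\frac{\zeta_n}{X_{n-1}}\Big).$$

Therefore

$$\Big|\log\frac{R_n}{R_{n-1}}-\gamma_n(r_n-p_B)\Big|\le C\gamma_n^2\Big(1+\frac{\zeta_n}{X_{n-1}}\Big),$$

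and the right-hand side has expectation at most $2C\gamma_n^2$. Since $\pi=0$, the $\gamma_n(r_n-p_B)$ are martingale increments, with variances at most $\gamma_n^2$. Doob's inequality concludes.

(c) In setting (I), both sequences are at most $\prod_k(1-\gamma_kI_k)^{-1}$, which is finite on $Z$ by (11). In setting (II), use (b) and the relation $\log(Q_n(b)/Q_n(r))=\sum_{k\le n}\gamma_k(r_k-p_B)+O(1)$. □

## 3. What does it cost to fall into the trap?

### 3.1. An infinite cost is never paid...

Iterating Laplace transforms and comparing with fractional linear maps are classical techniques for branching processes in varying environment (see [3]). For the urn, Sidorova [10] iterates a quadratic bound on the Laplace exponent. We need a bound that stays accurate for large arguments.

**PROPOSITION 1.** *In settings* (I) *and* (II), *if $K(b)=\infty$ a.s., then $\mathbb P_x(Z)=0$.*

PROOF. Take $m=0$ and $L\ge1$. Insert the inequalities $1-y\le e^{-y}$ and $1-e^{-s}\ge s/(1+s)$ in (12). On $\{R_{n-1}\le L\}$, we obtain for every $\sigma(b)$-measurable $w\ge0$,

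$$\mathbb E(e^{-wY_n/L}\mid\mathcal G_{n-1})\le e^{-\Phi_n(w)Y_{n-1}/L}.$$

Backward induction gives

$$\mathbb E\big(\mathbf 1_{\{\max_{k<N}R_k\le L\}}\,e^{-\lambda Y_N/L}\mid b\big)\le\exp\Big(-\frac xL\,\Phi_1\circ\dots\circ\Phi_N(\lambda)\Big).$$

On $Z\cap\{\sup_kR_k\le L\}$ we have $Y_N\to0$. Applying Fatou's lemma and then letting $\lambda\to\infty$, we get

$$\mathbb P\big(Z\cap\{\sup_kR_k\le L\}\mid b\big)\le e^{-xK(b)/L}=0.$$

Finally, let $L\to\infty$ and use Lemma 3(c). □

### 3.2. ...but a finite one can be

**PROPOSITION 2.** *In settings* (I) *and* (II), *if $\mathrm T(b)$ holds a.s., then $\mathbb P_x(Z)>0$.*

PROOF. Let $x_m:=x\prod_{k\le m}(1-\gamma_k)$. The event $\{X_m=x_m\}$ has positive probability, since $B$ may be played successfully $m$ times in a row. Write $\mathbb P^m$ for probabilities concerning the algorithm started from $x_m$ at time $m$. By the Markov property, it suffices to prove that $\mathbb P^m(Z)\to1$. Take $m$ so large that $x_m\le1/2$, and define the $(\mathcal F_n)$-stopping time

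$$\tau:=\inf\{n\ge m:\ X_n>1/2\ \text{ or }\ R_n<1/2\}.$$

*Step 1: an entropy inequality.* For $q\in(0,1/2]$, $s\ge0$ and $\vartheta\in[0,1]$, we have

$$\log(1-q+qe^{-s})\ge-(1-\vartheta)qs-2\vartheta^2q.\tag{13}$$

Indeed, let $q':=(1-\vartheta)q$. By Jensen's inequality and then $\log y\le y-1$, the left-hand side is at least

$$-q's-q'\log\frac{q'}q-(1-q')\log\frac{1-q'}{1-q}\ \ge\ -q's-\frac{(q-q')^2}{q(1-q)}.$$

*Step 2: a supermartingale.* Condition on a value of $b$ for which $\mathrm T(b)$ holds, and choose $\theta$ satisfying (3). Define $u_n$ by (7), with $\varepsilon:=\sup_{k\ge m}\Pi_k$. Then $u_n\ge1$ for $n\ge m$, and $u_n\to\infty$. Since $x_m\le\Pi_m$,

$$u_mx_m\le\kappa_m:=\sup_{k\ge m}\Pi_k+4\sum_{k>m}\theta_k^2\Pi_{k-1},\qquad\text{and}\qquad\kappa_m\to0.$$

For $m<n\le\tau$ we have $X_{n-1}\le1/2$ and $X_{n-1}\le2Y_{n-1}$. Apply (13) in (12), with $q=p_AX_{n-1}$ and $\vartheta=\theta_n$. In view of (8),

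$$\mathbb E(e^{-u_nY_n}\mid\mathcal G_{n-1})\ge e^{-u_{n-1}Y_{n-1}}\qquad\text{on }\{\tau\ge n\}.$$

Thus $1-\exp(-u_{n\wedge\tau}Y_{n\wedge\tau})$, $n\ge m$, is a nonnegative supermartingale whose initial value is at most $\kappa_m$. For $\eta>0$, the maximal inequality gives

$$\mathbb P^m\Big(\sup_{n\ge m}u_{n\wedge\tau}Y_{n\wedge\tau}>\eta\ \Big|\ b\Big)\le\frac{\kappa_m}{1-e^{-\eta}}.$$

Suppose that this supremum is at most $\eta$. Then $X_m\le\eta$ and, for $m<n\le\tau$,

$$X_n\le X_{n-1}+\gamma_n\zeta_n\le2Y_{n-1}+2Y_n\le4\eta.$$

If moreover $\tau=\infty$, then $X_n\le2\eta/u_n\to0$.

Consequently, for a.e. $b$, the conditional probabilities of $\{\sup_{n\ge m}X_{n\wedge\tau}>4\eta\}$ and of $\{\tau=\infty\}\setminus Z$ tend to $0$ as $m\to\infty$. These events do not involve $\theta$, so no measurable choice of $\theta$ is needed. Since $\eta$ is arbitrary, dominated convergence yields

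$$e_m:=\mathbb E^m\sup_{n\ge m}X_{n\wedge\tau}\to0,\qquad\mathbb P^m(\{\tau=\infty\}\setminus Z)\to0.\tag{14}$$

*Step 3: removing the stopping time.* We no longer condition on $b$. First, $\mathbb P^m(\tau<\infty,\,X_\tau>1/2)\le2e_m$.

In setting (II), $\mathbb P^m(\tau<\infty,\,R_\tau<1/2)\to0$ by Lemma 3(b). In setting (I), Lemma 3(a) gives $R_n\ge1-\sum_{m<k\le n}\gamma_kI_k$. Markov's inequality and (10) then give

$$\mathbb P^m(\tau<\infty,\,R_\tau<1/2)\le2\,\mathbb E^m\sum_{m<k\le\tau}\gamma_kX_{k-1}\le\frac{4e_m}\pi.$$

Hence $\mathbb P^m(\tau<\infty)\to0$, and (14) shows that $\mathbb P^m(Z)\to1$. □

## 4. When is a single series enough?

### 4.1. Proof of Theorem 2

The first implication is Theorem 1 with $\theta\equiv1$. For the second, it suffices to treat settings (I) and (II), because $Q_n(\beta)\asymp Q_n(p_B)$ a.s. when $\sum\gamma_n^2<\infty$.

*Step 1: $X_n=O(\rho_n)$ a.s. on $Z$.* We adapt the second moment argument of [6] and [5] so as to exploit the drift. Fix $n$ and set, for $k\ge n$,

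$$G_k:=\prod_{j=n+1}^k\big(1+\pi\gamma_j(1-X_{j-1})\big),\qquad\sigma:=\inf\Big\{k\ge n:\ \pi\sum_{j=n+1}^{k+1}\gamma_jX_{j-1}>\frac12\Big\}.$$

Then $\sigma$ is a stopping time and, by (10), $N_k:=X_k/G_k$ is a martingale. For $n<k\le\sigma$ we have $G_k\ge\frac12\prod_{j=n+1}^k(1+\pi\gamma_j)$. Moreover,

$$\operatorname{Var}(N_k\mid\mathcal F_{k-1})\le\frac{\gamma_k^2X_{k-1}}{G_k^2}\le\frac{\gamma_k^2N_{k-1}}{G_k}.$$

Therefore $\mathbb E((N_{k\wedge\sigma}-X_n)^2\mid\mathcal F_n)\le2X_n\rho_n$ for all $k\ge n$. On the event

$$Z_n:=Z\cap\Big\{\pi\sum_{j>n}\gamma_jX_{j-1}\le\frac12\Big\}$$

we have $\sigma=\infty$ and $N_k\to0$. Hence $\mathbb P(Z_n\mid\mathcal F_n)\le2\rho_n/X_n$.

The events $Z_l$ increase a.s. to $Z$, by (11) if $\pi>0$ and trivially otherwise. For fixed $l$ and $n\ge l$ we thus have $2\rho_n/X_n\ge\mathbb P(Z_l\mid\mathcal F_n)$, which tends a.s. to $\mathbf 1_{Z_l}$. So $\limsup_nX_n/\rho_n\le2$ a.s. on $Z$.

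*Step 2: a telescoping sum.* By (10),

$$\frac{Q_{n-1}(r)}{X_{n-1}}-\frac{Q_n(r)}{X_n}=\frac{\zeta_n}{X_{n-1}}\cdot\frac{\gamma_nQ_{n-1}(r)}{\gamma_n+(1-\gamma_n)X_{n-1}}.$$

Take expectations, sum over $n$ and use $(1-\gamma_n)X_{n-1}\le X_n$. This gives

$$\mathbb E\sum_n\frac{\gamma_nQ_{n-1}(r)}{\gamma_n+X_n}\le\frac1{p_Ax}.$$

By Step 1 and Lemma 3(c), the series $\sum\gamma_nQ_{n-1}(b)/(\gamma_n+\rho_n)$ converges a.s. on $Z$. If $\mathbb P_x(Z)>0$, it converges a.s. by the zero–one law. □

### 4.2. A Brownian lemma

The next lemma is a version of Kolmogorov's test (see [2]) in which $H(t)/\sqrt t$ need not be monotone. The discretization and the second moment method are classical and go back to Erdős [1]. We give a proof because the usual statement does not cover our boundaries.

**LEMMA 4.** *Let $W$ be a standard Brownian motion, let $H:[1,\infty)\to[1,\infty)$ be nondecreasing, and define $J$ by* (5).

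(a) *If $J<\infty$, then a.s. $W_t\le H(t)-t^{2/5}$ for all large $t$.*

(b) *If $J=\infty$, then with positive probability $W_t\ge H(t)+t^{2/5}$ for arbitrarily large $t$.*

PROOF. The function $h(t):=\sqrt t\,\varphi(t)=\inf_{s\ge1}H(s)\max(1,t/s)$ is nondecreasing and at most $H(t)$, and $h(t)/t$ is nonincreasing. Hence $\log\varphi$ is $\frac12$-Lipschitz in the variable $\log t$. The same is true for

$$\psi(t):=\min\big(\max(\varphi(t),2),\,2t^{1/20}\big),$$

and replacing $\varphi$ by $\psi$ does not affect the finiteness of $J$.

Set $t_0:=1$, $\psi_j:=\psi(t_j)$ and $t_{j+1}:=t_j(1+\psi_j^{-2})$. Then $t_j\to\infty$, $t_j^{-1/10}\le2/\psi_j$, and $|\psi^2-\psi_j^2|\le1$ on $[t_j,t_{j+1}]$. Let $\Psi$ be the standard Gaussian tail, so that $\Psi(y)\asymp y^{-1}e^{-y^2/2}$ for $y\ge1$. It follows that

$$J<\infty\iff\sum_j\Psi(\psi_j)<\infty.$$

Also, shifting $\psi_j$ by $O(1/\psi_j)$ changes $\Psi(\psi_j)$ by a bounded factor.

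(a) Here $\psi_j\to\infty$, so $\psi_j\le\varphi(t_j)$ for large $j$. For such $j$, the reflection principle gives

$$\mathbb P\Big(\max_{t\le t_{j+1}}W_t>h(t_j)-t_{j+1}^{2/5}\Big)\le2\Psi(\psi_j-3/\psi_j).$$

This is summable, and the Borel–Cantelli lemma concludes.

(b) *Step 1: crossing $h$.* Let $z_j:=\psi_j+3t_j^{-1/10}$ and $E_j:=\{W_{t_j}\ge z_j\sqrt{t_j}\}$. Then $\sum\mathbb P(E_j)=\infty$. Put $v_j:=\log t_j$. The variables $W_{t_j}/\sqrt{t_j}$ and $W_{t_k}/\sqrt{t_k}$ have correlation $\alpha=e^{-|v_j-v_k|/2}$. Consider a pair $(j,k)$ with $z_j\le z_k$.

If $\alpha z_k^2\le1$, bound their joint density at $(y,y')$ by $C\exp(-(y^2+y'^2)/(2+2\alpha))$. This gives $\mathbb P(E_j\cap E_k)\le C\,\mathbb P(E_j)\mathbb P(E_k)$.

If $\alpha z_k^2>1$, consider their sum. Since $e^{y^2/2}\Psi(y)$ is decreasing,

$$\mathbb P(E_j\cap E_k)\le\Psi\Big(\frac{z_j+z_k}{\sqrt{2+2\alpha}}\Big)\le\mathbb P(E_j)\,e^{-(1-\alpha)z_k^2/16}.$$

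The sum of the last factor over such $k$ is bounded uniformly in $j$. Indeed, if $|v_k-v_j|\le1$, then $\psi\asymp\psi_j$ between $t_j$ and $t_k$, so the factor is at most $e^{-c|k-j|}$. If $|v_k-v_j|>1$, it is at most

$$Cz_k^{-4}\le C\alpha\psi_k^{-2}\le Ce^{-|v_k-v_j|/2}(v_{k+1}-v_k).$$

We have proved that $\sum_{j,k\le N}\mathbb P(E_j\cap E_k)=O\big((\sum_{j\le N}\mathbb P(E_j))^2\big)$. By the Kochen–Stone lemma [4], this bound and $\sum\mathbb P(E_j)=\infty$ imply that infinitely many $E_j$ occur with positive probability. By the law of the iterated logarithm, a.s. only finitely many of those with $\psi_j=2t_j^{1/20}$ occur. For the other indices, $\psi_j\ge\varphi(t_j)$. Hence, with positive probability, infinitely many of the events

$$E_j':=\{W_{t_j}\ge h(t_j)+3t_j^{2/5}\}$$

occur.

*Step 2: from $h$ to $H$.* Choose $\sigma_j\in[1,t_j]$ such that $t_jH(\sigma_j)/\sigma_j\le h(t_j)+1$. Since $J=\infty$, we have $h(t)/t\to0$, and so $\sigma_j\to\infty$. Let $q_j:=\sigma_j/t_j$. The Brownian bridge event

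$$D_j:=\Big\{W_{\sigma_j}-q_jW_{t_j}\ge2\sqrt{\sigma_j(1-q_j)}\Big\}$$

has probability at least $\Psi(2)$ and is independent of $(W_t)_{t\ge t_j}$. On $E_j'\cap D_j$,

$$W_{\sigma_j}\ge H(\sigma_j)+2q_jt_j^{2/5}+2\sqrt{\sigma_j(1-q_j)}\ge H(\sigma_j)+\sigma_j^{2/5},$$

as one sees by separating the cases $q_j\ge1/2$ and $q_j<1/2$. Decomposing according to the last $j\in[l,N]$ for which $E_j'$ occurs, we get

$$\mathbb P\Big(\bigcup_{j=l}^N(E_j'\cap D_j)\Big)\ge\Psi(2)\,\mathbb P\Big(\bigcup_{j=l}^NE_j'\Big).$$

Let $N\to\infty$ and then $l\to\infty$. □

### 4.3. Proof of Theorem 3

By Theorem 2, only the first assertion needs a proof. The numbers $\ell_k:=-\log(1-\gamma_k)$ are bounded, and

$$Q_n(\beta)=a_ne^{M_n},\qquad M_n:=\sum_{k\le n}\ell_k(p_B-\beta_k),\qquad\operatorname{Var}M_n=s_n\to\infty.$$

By Skorokhod embedding, we may assume that $M_n=W_{T_n}$. Here the variables $(T_n-T_{n-1})/\ell_n^2$ are i.i.d. copies of the Brownian exit time from $(p_B-1,p_B)$, which has mean $p_B(1-p_B)$ and finite variance. Since $\sum\ell_n^4s_n^{-6/5}<\infty$, Kronecker's lemma gives $T_n-s_n=o(s_n^{3/5})$ a.s. By Gaussian tail bounds and the Borel–Cantelli lemma, the oscillation of $W$ on $[j-j^{3/5},j+j^{3/5}]$ is a.s. at most $j^{1/3}$ for all large integers $j$. Hence, for every fixed $C$,

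$$\sup_{|t-s_n|\le C}|M_n-W_t|=O(s_n^{1/3})\qquad\text{a.s.}\tag{15}$$

Assume that $J<\infty$. Then $H$ is unbounded, so $\sum_{n:\,s_n\ge j}a_n=e^{-H(j)}$ for large $j$. By Lemma 4(a) and (15),

$$\sum_{n:\,j\le s_n<j+1}a_ne^{M_n}\le e^{-H(j)+W_j+O(j^{1/3})}\le e^{-j^{2/5}+O(j^{1/3})},$$

which is summable.

Conversely, assume that $\sum a_ne^{M_n}<\infty$ a.s. Each $S=M_k-M_n$ is centered, with $\mathbb ES^4\le C(\mathbb ES^2)^2$. By Hölder's inequality, $\mathbb P(S\ge0)\ge2c_0$ for some $c_0>0$ depending only on $p_B$. A weighted average of the indicators $\mathbf 1_{\{M_k\ge M_n\}}$ is therefore at least $c_0$ with probability at least $c_0$. Thus

$$\mathbb P\Big(\sum_{k=n}^Na_ke^{M_k-M_n}\ge c_0\sum_{k=n}^Na_k\Big)\ge c_0.\tag{16}$$

Letting $N\to\infty$ shows that $\sum a_k<\infty$, and then (16) also holds for $N=\infty$. Apply it at the first time $n\ge l$ at which $e^{M_n}\sum_{k\ge n}a_k\ge1$. By independence of the increments,

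$$c_0\,\mathbb P\Big(\exists\,n\ge l:\ e^{M_n}\sum_{k\ge n}a_k\ge1\Big)\le\mathbb P\Big(\sum_{k\ge l}a_ke^{M_k}\ge c_0\Big)\xrightarrow[l\to\infty]{}0.$$

So a.s. $M_n<-\log\sum_{k\ge n}a_k$ for large $n$. Given $t$, take the first $n$ with $s_n\ge t$ and use (15). This yields $W_t\le H(t)+O(t^{1/3})$ a.s. By Lemma 4(b), $J<\infty$. □

## 5. Further results

*The better arm matters.* Conditions (1) and (2) involve only $p_B$. No criterion for general steps can have this feature.

**PROPOSITION 3.** *For every $d>0$, there is a square summable step sequence for which* (1) *fails and the algorithm is fallible if and only if $p_A<p_B(1+1/d)$.*

PROOF. For $j=2,3,\dots$, take a block of $j^2$ steps equal to $j^{-2}$, followed by a block of $N_j:=\lceil e^{(2+d)j}\rceil$ steps equal to $d/N_j$. These steps are square summable. On the pair of blocks of index $j$ we have $\Pi_n(p_B,\theta)\ge Q_n(p_B)\ge ce^{-(1+d)j}$. In particular, (1) fails.

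Take $\theta=1$ on the blocks of the first kind and $\theta=0$ on the others. By (9), $\Pi_n\asymp e^{(\pi d-p_B)j}$ on the pair of index $j$. Hence (3) holds if $\pi d<p_B$.

Conversely, let $\theta$ satisfy (3), and let $\sum'$ denote summation over the blocks of the second kind. Then

$$\Big({\sum}'\theta_n\gamma_n\Big)^2\le\sum_n\theta_n^2\Pi_{n-1}\cdot{\sum}'\frac{\gamma_n^2}{\Pi_{n-1}}<\infty.$$

By (9), $\Pi_n\ge ce^{(\pi d-p_B)j}$ on the pair of index $j$. Since $\Pi_n\to0$, we must have $\pi d<p_B$. □

*Domination without monopoly.* The criterion of [5] does not extend to equal arms, even for monotone steps.

**PROPOSITION 4.** *There is a nonincreasing, square summable step sequence for which* (1) *fails for every $p_B$, and the algorithm is fallible if and only if $p_A=p_B$.*

PROOF. For $j\ge2$, let block $j$ consist of $m_j^2$ steps equal to $1/(jm_j)$. Choose the integers $m_j\ge j$ nondecreasing and so large that $m_j\prod(1-\gamma_k)\ge1$, the product being over the earlier blocks. The first $m_j$ indices of block $j$ contribute at least $1-1/j$ to the series (1), which therefore diverges. If $\pi>0$, Theorem 2 gives infallibility.

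If $\pi=0$, take $\theta_n=j/m_j$ on block $j$. Each block multiplies $\Pi$ by at most $e^{-p_B}$, and block $j$ contributes at most $j^2e^{-p_B(j-2)}$ to the series in (3). So $\mathrm T(p_B)$ holds. □

For $p_A=p_B=1$, both colors of this urn are a.s. drawn infinitely often, because $\min(X_n,1-X_n)\ge cQ_n(1)$ is not summable. Yet one of the proportions tends to $0$ with positive probability. The event of domination without monopoly, left unresolved in [10], can thus have positive probability.

*The randomness in Theorem 1(a) cannot be averaged out.* One might hope that $\mathrm T(p_B)$ is the criterion for all step sequences. This is false.

**PROPOSITION 5.** *If $\pi>0$, there is a nonincreasing step sequence for which the algorithm is fallible and $\mathrm T(p_B)$ fails.*

PROOF. Write $Q_n=Q_n(p_B)$. Let block $j$ consist of $\lceil\varepsilon_j^{-2}\rceil$ steps equal to $\varepsilon_j$ and end at time $n_j$, where $\varepsilon_{j+1}:=Q_{n_j}$. If $\varepsilon_1$ is small enough, the steps are nonincreasing. The contribution of block $j$ to $\sum Q_n$ tends to $1/p_B$, so (1) fails.

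Let $S_j$ be the contribution of block $j+1$ to $\sum Q_n(\beta)$. Then $\mathbb E(S_j\mid\mathcal F_{n_j})\le Q_{n_j}(\beta)/(p_BQ_{n_j})$, and hence

$$\mathbb E\sqrt{S_j}\le C\prod_{k\le n_j}\mathbb E\sqrt{\frac{1-\beta_k\gamma_k}{1-p_B\gamma_k}}\le C\exp\Big(-c\sum_{k\le n_j}\gamma_k^2\Big)\le Ce^{-cj}.$$

So $\sum Q_n(\beta)<\infty$ a.s., and the algorithm is fallible.

Suppose that (4), with $b=p_B$, had a solution $w_n\to\infty$. Direct computation gives $1/\Phi_n(w)\le(1/w+\gamma_n^2)/(1+\pi\gamma_n)$. Iterating, we get $1/w_n\le\rho_n\le\gamma_n/\pi$. Therefore

$$Q_{n-1}w_{n-1}-Q_nw_n=\frac{p_A\gamma_nQ_{n-1}}{\gamma_n+1/w_n}\ge cQ_{n-1}.$$

Summing yields (1), a contradiction. □

*What is left.* When $\pi>0$, $\sum\gamma_n^2=\infty$ and the steps fall outside the scope of Theorem 3, our criterion is still exact, but it is a zero–one statement about the sequence $\beta$. We have not found a deterministic closed form for it. Any such form would have to contain the integral test (5).
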